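\documentclass[11pt,oneside]{amsart}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.05in]{geometry}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[A short proof of the sharp weighted Riesz inequality]{A short proof of the sharp weighted Riesz inequality for harmonic mappings in the range $1<p<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kalaj and Gjokaj recently found the best constant in the $L^p$ estimate of $(|g|^2+c|h|^2)^{1/2}$ by $g+\overline h$, where $g,h$ are holomorphic, $1<p<2$ and $c>0$. We give a short, self-contained proof of their theorem, including the correction term at the origin and the optimal angular condition. The underlying scalar inequality is proved by showing that a quotient has only one possible minimum point. The estimates needed for this are the Cauchy--Schwarz inequality in the plane and a Sonin-type bound for a ratio of two sines.
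\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

We write $\D$ for the unit disk, $\T$ for its boundary, and $m$ for normalized arc length on $\T$. A harmonic mapping $f\colon\D\to\C$ belongs to $h^p$ if
\[
 \norm{f}_{h^p}^p=\sup_{0<r<1}\int_\T|f(r\zeta)|^p\,dm(\zeta)<\infty .
\]
For $p>1$ this is the $p$th power of the $L^p$ norm of the boundary function. In a decomposition $f=g+\overline h$, the functions $g$ and $h$ are always holomorphic.

The best constants for the conjugate function were found by Pichorides \cite{Pichorides}, and the norm of the Riesz projection by Hollenbeck and Verbitsky \cite{HV}, who introduced the plurisubharmonic function used below. Kalaj \cite{Kalaj} obtained the sharp bound for $(|g|^2+|h|^2)^{1/2}$. Other power means of $|g|$ and $|h|$ were treated by Melentijevi\'c and Markovi\'c \cite{MM}, Melentijevi\'c \cite{Melentijevic}, and Jaguzovi\'c \cite{Jaguzovic}. A different approach to the norm of the Riesz projection, valid in the noncommutative setting, is due to Long \cite{Long}.

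For the weighted expression $(|g|^2+c|h|^2)^{1/2}$, the range $p\ge2$ was settled by Gjokaj, Kalaj, and Vujadinovi\'c \cite{GKV}, and the range $1<p<2$ by Kalaj and Gjokaj \cite{KG}. The difficulty in \cite{KG} lies in a scalar inequality in two variables. It is proved there by minimizing in the angle and deriving a second-order differential inequality for a power of the minimum. That step rests on an auxiliary positivity lemma, proved by a lengthy polynomial factorization. Two branches of the minimum are then joined and compared with solutions of $y''=y$.

The aim of this paper is to prove the theorem of \cite{KG} without these steps. We minimize a quotient in both variables at once. The stationarity conditions place any minimum point on an explicit curve through the expected point of equality. They also force a certain function to have the same value at these two points. One differentiation shows that this function is strictly monotone along the curve, so the points coincide.

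The statements below, and their reduction to a scalar inequality, are taken from \cite{KG}. Stationary points were used for the unweighted problem in \cite{MM}, and curves of partial minima in \cite{Melentijevic} and \cite{KG}. The energy argument in Lemma~\ref{lem:sonin} is the classical method of Sonin; see \cite[\S7.31]{Szego}. The new ingredients are the localization \eqref{eq:cone} and the monotonicity in Lemma~\ref{lem:monotone}. We assume only standard facts about subharmonic functions and Hardy spaces \cite{Duren}.

Fix $1<p<2$ and $c>0$, and set
\[
 q=\frac p2,\qquad s=1-q,\qquad \tau=\frac\pi p,\qquad
 \kappa=-\cos\tau,\qquad \sigma=\sin\tau .
\]
Thus $0<s<\frac12<q<1$, $q\tau=\pi/2$, and $\kappa,\sigma\in(0,1)$. The constants of the theorem are
\begin{equation}\label{eq:constants}
\begin{gathered}
 \Delta=\sqrt{(1-c)^2+4c\kappa^2},\qquad R=\frac{1-c+\Delta}{2\kappa},\\
 a_{p,c}^2=\frac{1+c+\Delta}{2\sigma^2},\qquad
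 b_{p,c}=\frac{1+c+\Delta}{\sigma}\Bigl(\frac\Delta\kappa\Bigr)^{q-1}.
\end{gathered}
\end{equation}
With $\Arg$ denoting the principal argument, let
\[
 G_p(z,w)=|zw|^q\cos\bigl(q\Arg(zw)\bigr)\quad(zw\ne0),\qquad
 G_p(z,w)=0\quad(zw=0).
\]

\begin{mainthm}[Sharp weighted Riesz inequality \cite{KG}]\label{thm:main}
If $f=g+\overline h\in h^p$, then $g,h\in H^p$ and
\begin{equation}\label{eq:corrected}
 \int_\T(|g|^2+c|h|^2)^q\,dm+b_{p,c}G_p(g(0),h(0))
 \le a_{p,c}^p\int_\T|g+\overline h|^p\,dm .
\end{equation}
In particular, when $g(0)h(0)=0$ or $|\Arg(g(0)h(0))|\le\pi/p$,
\begin{equation}\label{eq:norm}
 \Bigl(\int_\T(|g|^2+c|h|^2)^{p/2}\,dm\Bigr)^{1/p}\le a_{p,c}\norm{f}_{h^p}.
\end{equation}
The constant $a_{p,c}$ cannot be lowered, even among pairs with $g(0)=h(0)=0$. The sector cannot be enlarged: whenever $\pi/p<|\theta|\le\pi$, some pair of constant functions with $\Arg(g(0)h(0))=\theta$ violates \eqref{eq:norm}.
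\end{mainthm}

Let $P_+$ and $P_-$ be the projections onto the nonnegative and the negative Fourier frequencies.

\begin{corollary}[Weighted projection norm]\label{cor:projection}
For $1<p<2$ and $c>0$, the map $F\mapsto(P_+F,\sqrt c\,P_-F)$ from $L^p(\T)$ to $L^p(\T;\ell_2^2)$ has norm
\[
 a_{p,c}=\left(\frac{1+c+\sqrt{1+c^2+2c\cos(2\pi/p)}}{2\sin^2(\pi/p)}\right)^{1/2}.
\]
\end{corollary}

The same formula holds for $p\ge2$ by \cite{GKV}; we do not reprove that case. Theorem~\ref{thm:main} is obtained by integrating the next inequality.

\begin{mainthm}[Pointwise inequality \cite{KG}]\label{thm:pointwise}
The function $G_p$ is continuous and plurisubharmonic on $\C^2$, and
\begin{equation}\label{eq:pointwise}
 (|z|^2+c|w|^2)^q+b_{p,c}G_p(z,w)\le a_{p,c}^p|z+\overline w|^p,
 \qquad z,w\in\C .
\end{equation}
Equality occurs at the origin, at the points with $|z|=R|w|>0$ and $|\Arg(zw)|=\pi/p$, and nowhere else. The inequality fails if $b_{p,c}$ is replaced by any other real number.
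\end{mainthm}

Section~\ref{sec:scalar} contains the new proof of the scalar inequality. In Section~\ref{sec:minorant} we deduce Theorem~\ref{thm:pointwise} and the upper bounds. Section~\ref{sec:sharpness} treats optimality and two special cases.

\section{The scalar inequality}\label{sec:scalar}

In this section $\xi$ is a real number with $\kappa<e^\xi<1/\kappa$, and
\begin{equation}\label{eq:scalar-data}
 \alpha=1-\kappa e^{-\xi},\qquad \beta=1-\kappa e^{\xi},\qquad
 V(u)=\frac{\alpha e^u+\beta e^{-u}}2,\qquad
 K=\frac{\sigma}{(\cosh\xi-\kappa)^s}.
\end{equation}
Note that $0<\alpha,\beta<1$ and $V(\xi)=\cosh\xi-\kappa$.

\begin{lemma}[Scalar inequality]\label{lem:scalar}
For all $u\in\R$ and $t\in[0,\pi]$,
\begin{equation}\label{eq:scalar}
 V(u)^q+K\cos qt\le(\cosh u+\cos t)^q,
\end{equation}
with equality only at $(u,t)=(\xi,\tau)$.
\end{lemma}

In \cite{KG} this is proved for every real $\xi$, at the points where $V(u)\ge0$. The values of $\xi$ considered here are the ones that arise from weights $c>0$.

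\subsection{Two auxiliary lemmas}
For $0<t<\pi$, put
\begin{equation}\label{eq:v}
 v(t)=\frac{\sin st}{\sin qt}=\frac{\sin t}{\sin qt}\cos qt-\cos t .
\end{equation}
The two expressions agree because $st=t-qt$. The function $v$ is positive, it extends continuously by $v(0)=s/q$, and $v(\tau)=\kappa$.

\begin{lemma}[A Sonin-type bound]\label{lem:sonin}
On $(0,\pi)$ we have $s\sqrt{1+(v'/v)^2}<qv$.
\end{lemma}

\begin{proof}
Let $y=1/v$. The claim is that $y^2+y'^2<(q/s)^2$. The function $y$ is smooth and even near $0$, with $y(0)=q/s$ and $y'(0)=0$. Differentiating $y\sin st=\sin qt$ twice, and using $q^2-s^2=p-1$, we get
\[
 y''+2s\cot(st)\,y'+(p-1)y=0 .
\]
Since $0<st<\pi/2$, it follows that
\[
 \bigl(y'^2+(p-1)y^2\bigr)'=-4s\cot(st)\,y'^2\le0,
\]
and hence $y'^2\le(p-1)\bigl((q/s)^2-y^2\bigr)$. Now $0<y<q/s$, because $(\sin x)/x$ decreases strictly on $(0,\pi)$. As $p-1<1$, the claim follows.
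\end{proof}

\begin{lemma}[Monotonicity]\label{lem:monotone}
Let $-1\le\lambda\le1$ and $U(\nu)=\xi+\lambda\log(\nu/\kappa)$ for $\nu>0$. Define
\[
 M(t)=\frac{\sin t}{\sin qt}\bigl(\cosh U(v(t))+\cos t\bigr)^{-s},\qquad
 N(\nu)=(1+\nu)\bigl(\cosh U(\nu)+1\bigr)^{-s},
\]
with $M(0)$ defined by continuity. Then $M$ is strictly decreasing on $[0,\pi)$, and $M(\tau)=K$. Moreover, $N(\nu)>K$ for all $\nu\ge s/q$.
\end{lemma}

\begin{proof}
Let $0<t<\pi$, and write $u=U(v(t))$ and $X=\cosh u+\cos t$. Then $|u'|\le|v'/v|$. By \eqref{eq:v},
\[
 \sin t\,\Bigl(\log\frac{\sin t}{\sin qt}\Bigr)'=\cos t-q(v+\cos t)=s\cos t-qv .
\]
Subtracting $s\sin t\,X'/X$, where $X'=u'\sinh u-\sin t$, gives
\[
 \sin t\,\frac{M'}{M}=s\,\frac{(1+\cosh u\cos t)-u'\sinh u\sin t}{X}-qv .
\]
We have the identity
\[
 (1+\cosh u\cos t)^2+(\sinh u\sin t)^2=X^2 .
\]
By Cauchy--Schwarz, the fraction above is therefore at most $\sqrt{1+u'^2}$, and Lemma~\ref{lem:sonin} yields $M'<0$. The value $M(\tau)=K$ comes from $U(v(\tau))=U(\kappa)=\xi$.

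For $\nu\ge s/q$ we have $\nu/(1+\nu)\ge s$, so
\[
 \nu\,\frac{N'(\nu)}{N(\nu)}=\frac{\nu}{1+\nu}-s\lambda\tanh\frac{U(\nu)}2>0 .
\]
Thus $N(\nu)\ge N(s/q)=M(0)>M(\tau)=K$.
\end{proof}

\subsection{Location of the minimum}
\begin{proof}[Proof of Lemma~\ref{lem:scalar}]
Consider the continuous function
\[
 \Phi(u,t)=\frac{(\cosh u+\cos t)^q-K\cos qt}{V(u)^q},\qquad (u,t)\in\R\times[0,\pi].
\]
It equals $1$ at $(\xi,\tau)$. As $u\to+\infty$ and $u\to-\infty$, it tends to $\alpha^{-q}>1$ and $\beta^{-q}>1$, uniformly in $t$. So $\Phi$ attains its minimum, and it suffices to show that every minimum point $(u,t)$ is $(\xi,\tau)$.

First, $t<\pi$, since the left derivative in $t$ at $\pi$ is $qKV^{-q}\sin q\pi>0$. This is also true for $u=0$, where $(1+\cos t)^q=2^q\cos^p(t/2)$ and $p>1$. Put
\[
 X=\cosh u+\cos t>0,\qquad \phi=KX^s,\qquad \nu=\phi\cos qt-\cos t .
\]
The numerator of $\Phi$ is $X^{-s}(\cosh u-\nu)$, and $V'\cosh u-V\sinh u=(\alpha-\beta)/2$. Hence
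\begin{equation}\label{eq:gradient}
 \Phi_t=\frac{q}{X^sV^q}\,(\phi\sin qt-\sin t),\qquad
 \Phi_u=\frac{q}{X^sV^{q+1}}\Bigl(\nu V'(u)-\frac{\alpha-\beta}2\Bigr).
\end{equation}
If $t>0$, then $\Phi_t=0$. If $t=0$, then $\Phi_t=0$ automatically, and minimality requires $\Phi_{tt}=qX^{-s}V^{-q}(q\phi-1)\ge0$. In view of \eqref{eq:v}, one of the following holds:
\begin{enumerate}
\item[(i)] $0<t<\pi$, \ $\phi=\sin t/\sin qt$, \ and $\nu=v(t)$;
\item[(ii)] $t=0$, \ $\phi=1+\nu$, \ and $\nu\ge s/q$.
\end{enumerate}
In both cases $\nu>0$.

Next we use $\Phi_u=0$, that is, $\nu(\alpha e^u-\beta e^{-u})=\alpha-\beta$. By \eqref{eq:scalar-data},
\[
 \alpha-\beta=\alpha(1-\beta)-\beta(1-\alpha)=\kappa(\alpha e^\xi-\beta e^{-\xi}).
\]
Consequently
\[
 \alpha\,(\nu e^{u}-\kappa e^{\xi})=\beta\,(\nu e^{-u}-\kappa e^{-\xi}).
\]
Since $\alpha,\beta>0$, the two differences in parentheses have the same sign. Their signs are those of $\log(\nu/\kappa)+(u-\xi)$ and $\log(\nu/\kappa)-(u-\xi)$. The product of these two numbers is thus nonnegative, which means that
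\begin{equation}\label{eq:cone}
 |u-\xi|\le\Bigl|\log\frac\nu\kappa\Bigr| .
\end{equation}
We can therefore choose $\lambda\in[-1,1]$ so that $u=U(\nu)$ in the notation of Lemma~\ref{lem:monotone}.

In case (ii) we obtain $N(\nu)=\phi X^{-s}=K$, which that lemma excludes. In case (i) we obtain $M(t)=\phi X^{-s}=K=M(\tau)$. Hence $t=\tau$, so $\nu=\kappa$ and $u=\xi$.
\end{proof}

\section{The minorant and the integral inequality}\label{sec:minorant}

\subsection{Plurisubharmonicity}
The following fact is due to Hollenbeck and Verbitsky \cite[Lemma~2.2]{HV}. We include a proof for completeness.

\begin{lemma}[The minorant]\label{lem:psh}
The function $G_p$ is continuous and plurisubharmonic on $\C^2$.
\end{lemma}

\begin{proof}
Since $(z,w)\mapsto zw$ is holomorphic, it is enough to show that the continuous function $\Psi(\zeta)=G_p(\zeta,1)$ is subharmonic on $\C$. It is harmonic off $(-\infty,0]$. For $r>0$ and small $|\eta|$,
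\[
 \Psi(re^{i(\pi+\eta)})=\max\{r^q\cos q(\pi-\eta),\ r^q\cos q(\pi+\eta)\},
\]
because the cosine decreases near $q\pi\in(0,\pi)$. So near the negative axis $\Psi$ is a maximum of two harmonic functions. Finally, its mean over $|\zeta|=r$ is $r^q\sin(q\pi)/(q\pi)>0=\Psi(0)$.
\end{proof}

\subsection{The constants and the pointwise inequality}
From now on $a=a_{p,c}$ and $\xi=\log R$.

\begin{lemma}[Identification of the constants]\label{lem:constants}
We have $\kappa<R<1/\kappa$, and the quantities in \eqref{eq:scalar-data} satisfy
\begin{equation}\label{eq:identities}
 \alpha=\frac1{a^2},\qquad \beta=\frac c{a^2},\qquad
 (2a^2)^qK=b_{p,c},\qquad R^2+c=a^2(R^2+1-2\kappa R).
\end{equation}
\end{lemma}

\begin{proof}
The relations $\Delta^2-(1-c)^2=4c\kappa^2$ and $(1+c)^2-\Delta^2=4c\sigma^2$, together with \eqref{eq:constants}, give
\[
 \kappa R=\frac{\Delta+1-c}2,\qquad \frac{c\kappa}R=\frac{\Delta-1+c}2,\qquad
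 \frac c{a^2}=\frac{1+c-\Delta}2 .
\]
Hence $1-\kappa/R=1/a^2>0$ and $1-\kappa R=c/a^2>0$. This proves the bounds on $R$ and the first two identities. Next,
\[
 \cosh\xi-\kappa=V(\xi)=\frac{R+c/R}{2a^2}=\frac{\Delta}{2a^2\kappa},
\]
so $(2a^2)^qK=2a^2\sigma(\Delta/\kappa)^{-s}=b_{p,c}$. The last identity follows from $\alpha R^2+\beta=R^2+1-2\kappa R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
The first assertion is Lemma~\ref{lem:psh}. If $zw=0$, then \eqref{eq:pointwise} holds because $a^2>\max\{1,c\}$ by \eqref{eq:identities}, and it is strict except at the origin. Otherwise let $u=\log|z/w|$ and $t=|\Arg(zw)|$. Then
\[
 |z|^2+c|w|^2=2a^2|zw|\,V(u),\qquad |z+\overline w|^2=2|zw|(\cosh u+\cos t).
\]
Thus \eqref{eq:pointwise} is \eqref{eq:scalar} multiplied by $(2a^2|zw|)^q$, and the equality cases correspond to $(u,t)=(\xi,\tau)$.

Suppose that \eqref{eq:pointwise} holds with $(2a^2)^q\widetilde K$ in place of $b_{p,c}$. Then
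\[
 t\longmapsto(\cosh\xi+\cos t)^q-V(\xi)^q-\widetilde K\cos qt
\]
is nonnegative on $[0,\pi]$ and vanishes at the interior point $\tau$. Its derivative there, which is $q(\widetilde K-K)$, must be zero.
\end{proof}

\subsection{Integration}
\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main} and Corollary~\ref{cor:projection}]
By Lemma~\ref{lem:psh}, $G_p(g,h)$ is subharmonic on $\D$. Integrate \eqref{eq:pointwise} with $z=g(r\zeta)$ and $w=h(r\zeta)$, where $0<r<1$. Since $b_{p,c}>0$, the sub-mean inequality gives
\[
 \int_\T\bigl(|g(r\zeta)|^2+c|h(r\zeta)|^2\bigr)^q\,dm(\zeta)+b_{p,c}G_p(g(0),h(0))
 \le a^p\norm{f}_{h^p}^p .
\]
Hence $g,h\in H^p$, and Fatou's lemma yields \eqref{eq:corrected} as $r\uparrow1$. The condition stated before \eqref{eq:norm} says that $G_p(g(0),h(0))\ge0$, so \eqref{eq:norm} follows.

For $F\in L^p(\T)$, write its Poisson integral as $g+\overline h$ with $h(0)=0$. On $\T$ we have $g=P_+F$ and $\overline h=P_-F$, and \eqref{eq:norm} is the upper bound in the corollary.
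\end{proof}

\section{Sharpness and consequences}\label{sec:sharpness}

\subsection{An extremizing family}
We use the classical power functions, as in \cite{Melentijevic}.

\begin{proof}[Proof of sharpness in Theorem~\ref{thm:main} and Corollary~\ref{cor:projection}]
For $0<\gamma<1/p$, let
\[
 W(z)=\Bigl(\frac{1+z}{1-z}\Bigr)^\gamma,\qquad g=R(W-1),\qquad h=W-1 .
\]
Then $g,h\in H^p$ and $g(0)=h(0)=0$. Almost everywhere on $\T$ we have $\arg W=\pm\gamma\pi/2$, so
\[
 |RW+\overline W|^2=(R^2+1+2R\cos\gamma\pi)\,|W|^2 .
\]
Also $|W(e^{it})|=|\cot(t/2)|^\gamma$, so $n_\gamma=\norm{W}_{L^p}\to\infty$ as $\gamma\uparrow1/p$. By the triangle inequality,
\[
 \frac{\norm{(|g|^2+c|h|^2)^{1/2}}_{L^p}}{\norm{g+\overline h}_{L^p}}
 \ge\frac{(R^2+c)^{1/2}(n_\gamma-1)}{(R^2+1+2R\cos\gamma\pi)^{1/2}\,n_\gamma+R+1}.
\]
By the last identity in \eqref{eq:identities}, the right side tends to $a$ as $\gamma\uparrow1/p$. Since $g$ and $\overline h$ are the two projections of $g+\overline h$, the same functions give the lower bound in the corollary.
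\end{proof}

\subsection{Optimality of the sector}
\begin{proof}[Proof of the last assertion of Theorem~\ref{thm:main}]
Let $\tau<|\theta|\le\pi$. As in \cite{KG}, take $g\equiv Re^{i\theta/2}$ and $h\equiv e^{i\theta/2}$. Then $\cos\theta<-\kappa$, and \eqref{eq:identities} gives
\[
 a^2|g+\overline h|^2=a^2(R^2+1+2R\cos\theta)<R^2+c=|g|^2+c|h|^2 .
\]
This contradicts \eqref{eq:norm}, and the proof of Theorem~\ref{thm:main} is complete.
\end{proof}

\subsection{Two special cases}
For $c=1$ we have $R=1$ and $a_{p,1}=\bigl(\sqrt2\cos\frac{\pi}{2p}\bigr)^{-1}$, which is the constant of \cite{Kalaj} for $1<p<2$. Letting $c\downarrow0$ in \eqref{eq:pointwise}, and using the symmetry between $z$ and $w$, gives
\[
 \max\{|z|,|w|\}^p+\frac{2\kappa^{1-q}}{\sigma}\,G_p(z,w)\le\frac{|z+\overline w|^p}{\sigma^p}.
\]
Section~\ref{sec:scalar} thus also proves the pointwise inequality from which Hollenbeck and Verbitsky \cite{HV} obtained $\norm{P_+}_{L^p\to L^p}=1/\sin(\pi/p)$.

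\end{document}
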